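\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\nn}{\mathbf n}
\newcommand{\cE}{\mathcal E}
\newcommand{\Sample}{\textsc{Sample}}
\newcommand{\Chain}{\textsc{Chain}}

\begin{document}

\centerline{\large\bf EXACT THRESHOLD SIMULATION OF MULTIDIMENSIONAL}
\centerline{\large\bf DIFFUSIONS WITH JUMPS IN FINITE EXPECTED TIME}

\vspace{1cm}
\centerline{\sc Summary}

\vspace{0.4cm}\noindent
We construct an algorithm whose output has exactly the law, at a given time, of a diffusion with jumps in any dimension. The diffusion matrix is nondegenerate and locally H\"older continuous. The drift and the jump coefficient need not be continuous, and the jumps may have any activity index smaller than 2. The coefficients are evaluated at finitely many points and are never differentiated. The running time has finite mean under a moment condition, and exponential tails under global bounds. The method compares each increment with a threshold. Below the threshold the transition density has a nonnegative unbiased estimator, and above it the time interval is subdivided. The algorithm also gives an almost sure uniform approximation of the path.

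\vspace{0.5cm}\noindent
{\it Key words}: exact simulation, multidimensional diffusions, infinite activity jumps, threshold, parametrix, rejection sampling.
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $X$ be a process in $\R^d$ which solves
$$dX_t=b(X_t)dt+\sigma(X_t)dW_t+dJ_t,\qquad t\in[0,T],$$
where $W$ is a Brownian motion and the jumps of $J$ may depend on the state. An {\it exact simulation} algorithm stops after finitely many operations and returns a random variable with the law of $X_T$, with no discretization error. We ask whether this can be done for a general elliptic equation with a {\it finite expected} number of operations. As far as we know the question was open for $d\ge2$ even with smooth bounded coefficients and $J=0$. We answer it affirmatively, for jumps of both finite and infinite activity.

Beskos and Roberts (2005) introduced an exact algorithm for scalar diffusions, based on rejection sampling and Girsanov's formula. It was extended by Beskos et al.\ (2006, 2008) and, through localization, by Chen and Huang (2013). Casella and Roberts (2011), Giesecke and Smelov (2013) and Pollock et al.\ (2016) added jumps of finite activity. These methods need a change of variables which makes $\sigma$ constant and $b$ a gradient. In general no such change exists when $d\ge 2$.

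The closest result to ours is that of Blanchet and Zhang (2020), who gave the first exact algorithm for general multidimensional diffusions. They assume smooth, uniformly elliptic coefficients and no jumps. They combine Bernoulli factories with the almost sure path approximations of Blanchet et al.\ (2017). Their running time is finite a.s., but its mean is infinite.

Unbiased estimation of $E[f(X_T)]$ is an easier task. See Rhee and Glynn (2015) and, for methods based on the parametrix expansion, Bally and Kohatsu-Higa (2015) and Andersson and Kohatsu-Higa (2017). Those estimators have signed weights, so they cannot serve as acceptance probabilities, and no general device removes the sign (Jacob and Thiery, 2015). We also recall the random walks built on local mean value formulas, which Ermakov et al.\ (1989) use for boundary value problems with smooth variable coefficients.

Our starting point comes from statistics. To estimate integrated volatility, Mancini (2009) sorts the increments of $X$ by comparing their squares with a threshold which depends on the time lag. Her method rests on two facts. In the absence of large jumps, a modulus of continuity controls the increments. Moreover the jumps below the threshold have negligible variance, so that the retained increments behave like Gaussian ones. Ogihara and Uehara (2023) use the same separation to approximate likelihoods. We apply it recursively and discard nothing. Below the threshold, the Gaussian term dominates the parametrix estimator, which is therefore nonnegative. Above the threshold, we subdivide the interval and apply the threshold again on each piece. Exceeding the threshold is so unlikely that the subdivision can be tried rarely while the weights remain bounded. The recursion is then a subcritical branching process.

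The paper makes three contributions. First, it gives exact simulation in every dimension with finite expected cost, which grows linearly in $T$ under uniform moment bounds. Second, it allows state dependent jumps of infinite activity and infinite variation. Finally, it asks only for local H\"older continuity and local ellipticity of $\sigma\sigma^\top$, and for local bounds on the other coefficients.

Section 2 gives the assumptions and the model of computation. Section 3 studies the increments below the threshold, and section 4 those above it. The main result, theorem \ref{main}, is stated and proved in section 5. Section 6 applies it to three models, and section 7 concludes.

\section{The framework}

Let $D\subset\R^d$ be open, and let $\nu$ be a $\sigma$-finite measure on a standard Borel space $\cE$. Let $\mu$ be a Poisson random measure with intensity $dt\,\nu(dz)$ and $\tilde\mu$ its compensated version. The atoms $(t,z)$ of $\mu$ are called {\it marks}, and a Borel function $\zeta:\cE\to(0,1]$ measures their size. We consider
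\begin{equation}\label{sde}
dX_t=b(X_t)dt+\sigma(X_t)dW_t+\int_{\zeta<1}c(X_{t-},z)\tilde\mu(dt,dz)+\int_{\zeta=1}c(X_{t-},z)\mu(dt,dz),
\end{equation}
with Borel coefficients, and we set $a=\sigma\sigma^\top$. Throughout, $X$ is a weak solution on $[0,T]$, with $X_0=x_0$, which does not explode: a.s.\ its path is contained in some compact subset of $D$.

\medskip\noindent
{\bf Assumption A.} There are $\gamma\in(0,1]$ and a Borel function $\Lambda:D\to[1,\infty)$, bounded on compact sets, with the following properties. For each $x\in D$ the closed ball $B_x$ with centre $x$ and radius $1/\Lambda(x)$ lies in $D$. Writing $\Lambda=\Lambda(x)$, for all $y,y'\in B_x$:
\begin{enumerate}
\item[1)] $\Lambda^{-1}I\le a(y)\le\Lambda I$, \ $|a(y)-a(y')|\le\Lambda|y-y'|^\gamma$, \ $|b(y)|\le\Lambda$, \ $\Lambda(y)\ge\Lambda/2$;
\item[2)] $|c(y,z)|\le\Lambda\zeta(z)$ whenever $\zeta(z)<1$;
\item[3)] $c(y,z)=0$ for $z$ outside a set $\cE_x$, which depends measurably on $x$ and satisfies $m_x:=\int_{\cE_x}\zeta^{2-\gamma}d\nu\le\Lambda$.
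\end{enumerate}

Usually $\cE_x=\cE$. Smaller sets allow jump intensities which are only locally bounded. The jumps with $\zeta=1$ may have any size. Since $\gamma$ can be small, every Blumenthal--Getoor index below 2 is allowed.

As is customary in exact simulation, we compute with real numbers. Each of the following has unit cost:
\begin{itemize}
\item an arithmetic operation, a comparison, an integer part or an elementary function;
\item a uniform, Gaussian or beta variate;
\item an evaluation of $a,b,c,\zeta,\Lambda$ or $m_x$;
\item a draw from the probability $m_x^{-1}\zeta^{2-\gamma}1_{\cE_x}\nu$, when $m_x>0$.
\end{itemize}

After localization and a change of scale, (\ref{sde}) becomes an equation on $\R^d$ and $[0,1]$ of the form
\begin{equation}\label{norm}
dY_s=b(Y_s)ds+\sigma(Y_s)dW_s+\int c(Y_{s-},z)\tilde\mu(ds,dz).
\end{equation}
Here $\zeta$ takes values in $(0,\infty)$ and, for a small $\ep\in(0,1]$,
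\begin{equation}\label{small}
\begin{gathered}
\tfrac12I\le a\le2I,\qquad |a(x)-a(x')|\le\ep|x-x'|^\gamma,\qquad |b|\le\ep,\\
|c(x,z)|\le\zeta(z),\qquad m:=\int\zeta^{2-\gamma}d\nu\le\ep .
\end{gathered}
\end{equation}
Sections 3 and 4 deal only with this {\it normalized equation}. We put $\bar\nu=m^{-1}\zeta^{2-\gamma}\nu$. If $m=0$, all the jump terms below are omitted.

We use three classical facts. Equation (\ref{norm}), whose coefficients are bounded, measurable and uniformly elliptic, has a weak solution for every initial law (Lepeltier and Marchal, 1976; Anulova and Pragarauskas, 1977). A process which solves it up to a stopping time can therefore be prolonged to a solution. Conditionally on the past at a stopping time, the continuation of a solution is again a solution. For the last two see Ethier and Kurtz (1986, chapter 4). Uniqueness will not be needed.

\medskip\noindent
{\bf Further notations.}\\
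$\alpha=\gamma/2$. The letter $C$ denotes constants which depend only on $d$ and $\gamma$.\\
For matrices, $|\cdot|$ is the operator norm and $A:B={\rm tr}(AB)$.\\
$g_t(x)=c_d\sqrt t\,(t+|x|^2)^{-(d+1)/2}$ is the Cauchy density with scale $\sqrt t$. It is the density of $\sqrt t\,G/|G'|$, with $G\in\R^d$ and $G'\in\R$ independent standard Gaussians.\\
$\varphi(s,x;s',x')$ is the value at $x'$ of the ${\cal N}(x,(s'-s)a(x'))$ density.\\
If $s\in(0,1)$ is an odd multiple of $2^{-k}$, we call $s$ a dyadic time and write $\lambda(s)=2^{-k}$. The dyadic intervals are the $(j2^{-k},(j+1)2^{-k}]\subset(0,1]$.

\section{Increments below the threshold}

\subsection{The size of the increments}

For $L>0$, let $Y^L$ be $Y$ minus the sum of its jumps at the marks with $\zeta>L$.

\begin{Lemma}\label{modulus}
There is $Z_0$, depending only on $d$, such that for every solution of (\ref{norm}) and all $u<v\le1$ with $v-u\le L^2$,
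$$E\exp\Big(L^{-1}\sup_{u\le s\le v}|Y^L_s-Y^L_u|\Big)\le Z_0 .$$
\end{Lemma}

\begin{proof}
Put $t=v-u$. Since $t\le1\wedge L^2$, we have $t\le L$ and $t\le L^{2-\gamma}$. Also $\int_{\zeta>L}\zeta\,d\nu\le L^{\gamma-1}$ and $\int_{\zeta\le L}\zeta^2d\nu\le L^\gamma$. Hence on $[u,v]$ the drift of $Y^L$ contributes at most $t(1+L^{\gamma-1})\le2L$.

Each coordinate $M$ of the martingale part, started from $0$ at time $u$, has jumps bounded by $L$ and satisfies $\langle M\rangle_v\le t(2+L^\gamma)\le3L^2$. For $k>0$ the processes $\exp(\pm kM/L-(e^k-1-k)\langle M\rangle/L^2)$ are supermartingales. Thus $P\{\sup|M|>rL\}\le2\exp(3e^k-kr)$. Take $k=2d$ and sum over the coordinates.
\end{proof}

\subsection{A bounded estimator of the density}

We use a time varying threshold for the marks. A mark $(s,z)$ is {\it visible from} the time $w\ge s$ if
$$2\zeta(z)^2>w-s .$$
No mark is visible from $w=\infty$. For $t\le1$,
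\begin{equation}\label{rare}
t\wedge2\zeta^2\le2\zeta^{2-\gamma}.
\end{equation}
So the expected number of marks in $(u,v]$ which are visible from $v$ is at most $2\ep$, even under infinite activity.

\begin{Theorem}\label{density}
There are $\ep_0>0$ and $C_0$, depending only on $d$ and $\gamma$, such that for $\ep\le\ep_0$ there is a Borel function $p$ with the following properties.

a) For every solution with $Y_u=x$,
$$P\{Y_v\in dy,\ \mbox{no mark in $(u,v]$ is visible from }v\}=p(u,x;v,y)\,dy .$$

b) Given $u,x,v,y$, one can generate a variable $\hat p(u,x;v,y)$ with mean $p(u,x;v,y)$ such that a.s.
\begin{equation}\label{phat}
|\hat p-\varphi(u,x;v,y)|\le C_0\,\ep\,g_{v-u}(y-x),\qquad |\hat p|\le C_0\,g_{v-u}(y-x).
\end{equation}
The cost is at most $C$ times a geometric variable with parameter $1/2$.
\end{Theorem}

By (\ref{phat}), for small $\ep$ the estimator is positive as long as $|y-x|^2$ stays below a given multiple of $v-u$. Beyond that threshold it may be negative.

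The proof follows the parametrix method, in the form used by Bass and Perkins (2009). Beta laws for the time steps were used by Andersson and Kohatsu-Higa (2017). We first record three inequalities.

$\bullet$ For $j\le2$ and $\delta=s'-s$, we have $|\nabla_x^j\varphi(s,x;s',x')|\le C\delta^{-(d+j)/2}e^{-|x'-x|^2/(8\delta)}$.

$\bullet$ If $|x'|\le\sqrt t$, then $g_t(x+x')\le Cg_t(x)$.

$\bullet$ The 3P inequality (Bogdan and Jakubowski, 2007) holds:
\begin{equation}\label{3P}
g_t(x)g_{t'}(x')\le Cg_{t+t'}(x+x')\,[g_t(x)+g_{t'}(x')].
\end{equation}
Indeed $g_t(x)$ is comparable with $t^{-d/2}\wedge\sqrt t\,|x|^{-d-1}$. One of $t,t'$ is at least $(t+t')/2$, and one of $|x|,|x'|$ is at least $|x+x'|/2$. Hence $g_t(x)\wedge g_{t'}(x')\le Cg_{t+t'}(x+x')$.

\begin{proof}[Proof of the theorem]
Fix $v$, and kill $Y$ at the first mark visible from $v$. At time $s$ the killed process has generator
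$${\cal L}_sf(x)=\tfrac12a(x):\nabla^2f(x)+b(x)\cdot\nabla f(x)+\int{\cal J}_{s,z}f(x)\,\nu(dz),$$
$${\cal J}_{s,z}f(x)=1_{\{2\zeta(z)^2\le v-s\}}f(x+c(x,z))-f(x)-c(x,z)\cdot\nabla f(x).$$

1) {\it The error of the Gaussian kernel.} Let $s<s'\le v$ and $\delta=s'-s$. With all operators acting on $(s,x)$, set $\Phi=(\partial_s+{\cal L}_s)\varphi$. Then $\Phi=\int\Phi_z\,\bar\nu(dz)$, where
$$\Phi_z(s,x;s',x')=\tfrac12(a(x)-a(x')):\nabla^2\varphi+b(x)\cdot\nabla\varphi+m\,\zeta(z)^{\gamma-2}{\cal J}_{s,z}\varphi$$
is explicit. Put $\tilde x=x+c(x,z)1_{\{2\zeta^2\le v-s\}}$. We claim that
\begin{equation}\label{Phi}
|\Phi_z(s,x;s',x')|\le C\ep\,\delta^{\alpha-1}[g_\delta(x'-x)+g_\delta(x'-\tilde x)].
\end{equation}
For the first two terms of $\Phi_z$ this follows from (\ref{small}) and the Gaussian bounds. If $2\zeta^2\le\delta$, the indicator in ${\cal J}_{s,z}$ equals one. Taylor's formula then gives $|{\cal J}_{s,z}\varphi|\le C\zeta^2\delta^{-1}g_\delta(x'-x)$, and $\zeta^\gamma\le\delta^\alpha$. If $2\zeta^2>\delta$, we bound the three terms of ${\cal J}_{s,z}\varphi$ separately and use $\zeta^{\gamma-2}+\zeta^{\gamma-1}\delta^{-1/2}\le C\delta^{\alpha-1}$. This proves (\ref{Phi}).

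2) {\it The series.} Let $Q_sf$ be the expectation of $f(Y_s)$ on the event that $Y$, started from $x$ at time $u$, has not been killed by time $s$. Let $f$ be continuous with compact support. The function $\int\varphi(s,\cdot\,;s',x')f(x')dx'$ is smooth for $s<s'$, and it converges uniformly to $f$ as $s\uparrow s'$. It\^o's formula and (\ref{Phi}) give
$$Q_{s'}f=\int\varphi(u,x;s',x')f(x')dx'+\int_u^{s'}Q_s\Big(\int\Phi(s,\cdot\,;s',x')f(x')dx'\Big)ds .$$
Both sides are integrals of $f$ against finite signed measures. So the identity holds for all bounded Borel $f$, and we may substitute it into itself. By (\ref{Phi}), the remainder after $k$ substitutions is at most $(C\ep)^k\sup|f|$. For small $\ep$ this proves a), with
$$p=\varphi+\varphi*\Psi,\qquad\Psi=\sum_{k\ge1}\Phi^{*k}.$$
Here $*$ denotes integration over the intermediate time and position. The series converges absolutely at every point by (\ref{H2}) below.

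3) {\it The estimator.} Fix $y$. Given $s,x,z$, put $t=v-s$ and $H(s,x)=t^{\alpha-1}g_t(y-x)$. Let $q(s',x')$ be the density of the following pair. The ratio $\delta/t=(s'-s)/t$ has the ${\rm Beta}(\alpha,\alpha)$ law, and given $s'$ the point $x'$ has density
$$\tfrac13[g_\delta(x'-x)+g_\delta(x'-\tilde x)+g_{v-s'}(y-x')].$$
The density of $s'$ is a constant times $t^{1-2\alpha}\delta^{\alpha-1}(v-s')^{\alpha-1}$, and $|\tilde x-x|\le\sqrt t$. Therefore (\ref{3P}) gives
\begin{equation}\label{H1}
\delta^{\alpha-1}[g_\delta(x'-x)+g_\delta(x'-\tilde x)]\,H(s',x')\le Ct^\alpha q(s',x')H(s,x).
\end{equation}
Together with (\ref{Phi}) this yields, for some $C_1=C_1(d,\gamma)$,
\begin{equation}\label{H2}
|\Phi_z(s,x;v,y)|\le C_1\ep H(s,x),\qquad
\frac{|\Phi_z(s,x;s',x')|}{q(s',x')}H(s',x')\le C_1\ep H(s,x).
\end{equation}
Let $\ep\le1/(2C_1)$, and define $\hat\Psi(s,x)$ recursively. Draw $z$ from $\bar\nu$ and toss a fair coin. On heads return $2\Phi_z(s,x;v,y)$. On tails draw $(s',x')$ from $q$ and return
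$$2\,\Phi_z(s,x;s',x')\,\hat\Psi(s',x')/q(s',x').$$
By (\ref{H2}) and induction, $|\hat\Psi|\le2C_1\ep H$. The runs with exactly $k$ tosses contribute $\Phi^{*k}(s,x;v,y)$ to the mean, so the mean is $\Psi(s,x;v,y)$.

Finally draw $(s',x')$ from $q$, with $s=u$ and $\tilde x=x$, and set
$$\hat p=\varphi(u,x;v,y)+\varphi(u,x;s',x')\,\hat\Psi(s',x')/q(s',x').$$
Its mean is $p$. We have $\varphi(u,x;s',x')\le Ct^{1-\alpha}\delta^{\alpha-1}g_\delta(x'-x)$. So by (\ref{H1}) the second term is at most $C\ep\,tH(u,x)\le C\ep\,g_t(y-x)$ in absolute value. Since $\varphi(u,x;v,y)\le Cg_t(y-x)$, (\ref{phat}) follows.
\end{proof}

\section{Increments above the threshold}

\subsection{Stopping before the path leaves a ball}

Assumption A is local, so we must stop $Y$ before it leaves a ball. We do not simulate the exit time. We stop earlier, at a dyadic time or at a mark. For a large radius $K$, fixed below, put
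$$\rho(x)=K-|x|,\qquad\ell(t)=\tfrac K2\,t^{1/3}.$$
The function $\ell$ is a second threshold. As in Mancini (2009), it tends to zero more slowly than $\sqrt{t\log(1/t)}$. We say that there is an {\it alarm}
\begin{itemize}
\item at a dyadic time $s$, if $\rho(Y_{s-})\le\ell(\lambda(s))$;
\item at a mark $(s,z)$, if $\rho(Y_{s-})\le\ell(\zeta(z)^2)+\zeta(z)$.
\end{itemize}
A.s.\ no mark occurs at a dyadic time. After a mark which is not an alarm we have $\rho(Y_s)>\ell(\zeta(z)^2)$.

\begin{Lemma}\label{first}
Let $Y_u=x$ with $\rho(x)>0$. Let $\tau$ be the infimum of the alarm times in $(u,v)$, with $\tau=v$ if there are none. Then a.s.\ $|Y_s|\le K$ on $[u,\tau)$, and if $\tau<v$ then $\tau$ is an alarm time in $(u,v)$.
\end{Lemma}

\begin{proof}
The first claim follows from right continuity and the density of the dyadic times.

Suppose that $\tau<v$ and that the infimum is not attained. Then a sequence of alarm times decreases strictly to $\tau$. Only finitely many dyadic times have $\lambda(s)$ above a given positive level, and the same holds for marks and $\zeta$. Hence $\rho(Y_\tau)\le0$. In particular $\tau>u$, and there is no mark at $\tau$.

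For large $k$, the last multiple $s_k$ of $2^{-k}$ strictly before $\tau$ is larger than $u$. Put $L=2^{-k/2}$. Let $s'$ be the time of the last mark in $(s_k,\tau)$ with $\zeta>L$, or $s'=s_k$ if there is none. There is no alarm at $s'$, so $\rho(Y_{s'})>\ell(2^{-k})$. Therefore
$$|Y^L_\tau-Y^L_{s'}|=|Y_\tau-Y_{s'}|>\ell(2^{-k}).$$
By lemma \ref{modulus}, the probability that $Y^L$ oscillates this much on some dyadic interval of length $2^{-k}$ is at most $2^kZ_0\exp(-K2^{k/6}/4)$. This tends to zero, so the event under consideration is null.
\end{proof}

The {\it outcome} on $(u,v]$ is the triple $\omega=(s,y,z)$ with $s=\tau$ and $y=Y_{\tau-}$. Here $z$ is the mark which caused the alarm, if there is one, and $z=\emptyset$ otherwise. The outcome is {\it stopped} if $s<v$. We put $y^+=y+c(y,z)$, with $c(y,\emptyset)=0$.

A {\it node} is a quadruple $\nn=(x,u,v,w)$ with $\rho(x)>0$, $0\le u<v\le1$ and $w\in[v,\infty]$. Its length and its scale are
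$$t=v-u,\qquad L_\nn=\sqrt{t\vee\tfrac12(w-u)} .$$
For a solution with $Y_u=x$, define the subprobability
$$P_\nn(d\omega)=P\{\mbox{the outcome is in }d\omega,\ \mbox{no mark in $(u,\tau]$ is visible from }w\}.$$
For a signed measure $M$ on outcomes put $\|M\|_{x,L}=\int e^{|y-x|/L}|M|(d\omega)$, where $1/\infty=0$. Marks after time $u$ which are not visible from $w$ have $\zeta\le L_\nn$. So lemma \ref{modulus} gives
\begin{equation}\label{true}
\|P_\nn\|_{x,L_\nn}\le Z_0 .
\end{equation}

A node is {\it admissible} if $(u,v]$ is contained in a dyadic interval whose length $\lambda$ satisfies $\rho(x)>\ell(\lambda)$. Consider an admissible node with $w=v$. The dyadic times in $(u,v)$ have $\lambda(s)\le\lambda/2$, and the marks not visible from $v$ have $\zeta^2\le\lambda/2$. An alarm of either kind requires $\rho(y)\le\ell(\lambda/2)+\sqrt\lambda$. Now $\ell(\lambda)-\ell(\lambda/2)\ge K\sqrt\lambda/10$ and $\lambda\ge t$. So, for $K\ge20$, such an alarm implies
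\begin{equation}\label{gap}
|y-x|\wedge|y^+-x|\ge(K/10-2)\sqrt t .
\end{equation}

\subsection{The recursion}

We choose constants $Z,R,K,\ep$, in this order. They depend only on $d$ and $\gamma$. Writing $\kappa=(4\pi)^{-d/2}e^{-R^2}$, we require
\begin{gather}
Z=Z_0\vee(30\cdot8^{d/2}),\qquad 20Z^4e^{-(\sqrt2-1)R}\le1,\label{cR}\\
K\ge10(R+3),\qquad C_0c_d\,(K/10-2-R)^{-d-1}\le\frac\kappa{20Z},\label{cK}\\
\ep=\min\Big\{\ep_0,\ \frac\kappa{2C_0c_d},\ \frac1{120Z^5},\ \frac1{2K}\Big\}.\label{cE}
\end{gather}
The threshold for a squared increment over a lag $t$ is $r(t)=R^2t$.

We define two procedures which call each other. Each returns an outcome and a weight. All calls use fresh random numbers. An outcome of weight zero is never used, and a product of weights is abandoned as soon as one factor vanishes.

\medskip\noindent
\Chain$(x,u,v,w)$ is defined when $\rho(x)>\ell(t/2)$. Let $\lambda$ be the power of 2 in $(t/4,t/2]$. Cut $(u,v]$ at the multiples of $\lambda$, obtaining $u=u_0<\dots<u_k=v$ with $k\le5$. Put $x_0=x$. For $i=1,2,\dots$ call \Sample$(x_{i-1},u_{i-1},u_i,w)$, and let $(s,y,z)$ be its outcome. If $s<u_i$, or $i=k$, or $\rho(y)\le\ell(\lambda(u_i))$, return this outcome with the product of the weights obtained so far. Otherwise set $x_i=y$ and continue.

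\medskip\noindent
\Sample$(x,u,v,w)$ is defined for admissible nodes. It chooses one of three branches.
\begin{enumerate}
\item[A)] {\it Below the threshold}, with probability $9/10$. Draw $y$ from the ${\cal N}(x,4tI)$ density $\phi$. If $|y-x|^2>r(t)$, return weight 0. Otherwise set $F=\hat p(u,x;v,y)$. With probability $1/10$, call \Sample$(x,u,v,v)$ and obtain $(s_1,y_1,z_1)$ with weight $V_1$; if $s_1<v$, subtract $10\,V_1\,\hat p(s_1,y_1^+;v,y)$ from $F$. Return $(v,y,\emptyset)$ with weight $\frac{10}9F/\phi(y)$.

\item[B)] {\it Above the threshold}, with probability $1/20$. Call \Chain$(x,u,v,v)$ and obtain $(s,y,z)$ with weight $V_1$. Return this outcome with weight $20\,V_1\,1_{\{|y-x|^2>r(t)\}}$.

\item[C)] {\it A visible mark}, with probability $1/20$. Draw $z$ from $\bar\nu$, put $\Delta=t\wedge2\zeta(z)^2$, and draw $s$ uniformly in $(v-\Delta,v)$. If $(s,z)$ is visible from $w$, return weight 0. Otherwise call \Sample$(x,u,s,v)$ and obtain $(s_1,y_1,z_1)$ with weight $V_1$. If $s_1<s$, return weight 0. Otherwise put $V_2=20\,m\,\zeta(z)^{\gamma-2}\Delta\,V_1$.

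If $\rho(y_1)\le\ell(\zeta(z)^2)+\zeta(z)$, return $(s,y_1,z)$ with weight $V_2$. If not, return the outcome of \Chain$(y_1+c(y_1,z),s,v,w)$, with its weight multiplied by $V_2$.
\end{enumerate}

All these calls are legitimate. In \Chain, each piece lies in a dyadic interval of length $\lambda$ and starts at a point where $\rho>\ell(\lambda)$. In B we have $\rho(x)>\ell(t)$. In C, shortening the interval preserves admissibility, and after the jump $\rho>\ell(\zeta^2)\ge\ell((v-s)/2)$.

The test $\rho(y)\le\ell(\lambda(u_i))$ has bounded cost. For $\rho(y)>0$ it asks whether $u_i$ is a multiple of the least power of 2 at which $\ell$ is at least $\rho(y)$.

\begin{Theorem}\label{sample}
Let $\nn$ be an admissible node.

a) \Sample$(\nn)$ stops a.s., and its cost has an exponential moment which is bounded in terms of $d$ and $\gamma$ only.

b) Its output $\omega=(s,y,z)$ and weight $V$ satisfy \ $0\le V\le Ze^{-|y-x|/L_\nn}$.

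c) $E[Vf(\omega)]=\int f\,dP_\nn$ for every bounded Borel $f$, whichever solution is used to define $P_\nn$.
\end{Theorem}

Part b) is what makes the recursion work. Subdividing an interval multiplies the exponent in b) by $\sqrt2$. Above the threshold this gains a factor $e^{-(\sqrt2-1)R}$, which compensates for the rarity of branch B.

\begin{proof}
a) A call of \Sample\ directly makes at most $1$, $5$ or $6$ further calls of \Sample, with respective probabilities $9/100$, $1/20$ and $1/20$. Otherwise it makes none. So the number of calls is dominated by the total size of a Galton--Watson tree whose offspring is bounded and has mean $0.64$. This size has an exponential moment. By theorem \ref{density}, so has the work done within each call, uniformly and conditionally on the past.

We conclude with a general fact, which we shall use again. Suppose that the successive costs $\xi_i\ge0$ have uniformly bounded conditional exponential moments, and that their number $N$ is a stopping time with an exponential moment. For small $\theta$ we have $E[e^{2\theta\xi_i}|\,\mbox{past}]\le e^{A\theta}$ for some constant $A$. The Cauchy--Schwarz and supermartingale inequalities then give
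\begin{equation}\label{sum}
Ee^{\theta\sum_{i\le N}\xi_i}\le\big(Ee^{2\theta\sum_{i\le N}\xi_i-A\theta N}\big)^{1/2}\big(Ee^{A\theta N}\big)^{1/2}\le\big(Ee^{A\theta N}\big)^{1/2}<\infty .
\end{equation}

b) We argue by induction on the finite tree of calls. Note that every stopped output with nonzero weight satisfies an alarm inequality, either at a dyadic time of $(u,v)$ or at a mark not visible from $w$. This is immediate from the definitions, by the same induction. Hence (\ref{gap}) applies to the stopped outputs of \Sample$(x,u,v,v)$. Write $e_y=|y-x|/\sqrt t$, and recall that $L_\nn\ge\sqrt t$.

\underline{Branch A}. Let $e_y\le R$ and write $\varphi=\varphi(u,x;v,y)$. Since $\frac12I\le a\le2I$,
\begin{equation}\label{gauss}
\varphi\ge\kappa t^{-d/2},\qquad\frac\varphi{\phi(y)}\le8^{d/2}e^{-e_y^2/8}\le8^{d/2}e^{2-e_y}\le\frac Z4e^{-e_y}.
\end{equation}
By (\ref{phat}) and (\ref{cE}), $|\hat p(u,x;v,y)-\varphi|\le\varphi/2$. If $s_1<v$, then (\ref{gap}) gives $|y-y_1^+|\ge(K/10-2-R)\sqrt t$. So by (\ref{phat}) and (\ref{cK}),
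\begin{equation}\label{back}
|\hat p(s_1,y_1^+;v,y)|\le C_0c_d\sqrt t\,|y-y_1^+|^{-d-1}\le\frac\varphi{20Z}.
\end{equation}
As $0\le V_1\le Z$, we obtain $0\le F\le2\varphi$. Then (\ref{gauss}) gives $0\le V\le Ze^{-e_y}$.

\underline{Branch B}. The chain has at most five nodes, each of scale at most $\sqrt{t/2}$. By the triangle inequality $V_1\le Z^5e^{-\sqrt2e_y}$. Hence by (\ref{cR}),
$$0\le V\le20Z^5e^{-(\sqrt2-1)R}e^{-e_y}\le Ze^{-e_y}.$$

\underline{Branch C}. At most six nodes are called, each of scale at most $L_\nn$. The inserted jump has size at most $\zeta\le L_\nn$. By (\ref{rare}), $m\zeta^{\gamma-2}\Delta\le2\ep$. Therefore by (\ref{cE}),
$$0\le V\le40\,\ep\,Z^6e^{1-|y-x|/L_\nn}\le Ze^{-|y-x|/L_\nn}.$$

c) Let $M_\nn(d\omega)=E[V;\,\omega\in d\omega]$. By b), $\|M_\nn\|_{x,L_\nn}\le Z$. Put
$$\beta=\sup\|M_\nn-P_\nn\|_{x,L_\nn},$$
where the supremum is over all admissible nodes and all solutions. By (\ref{true}), $\beta\le2Z$. We show that $\beta=0$.

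We first decompose $P_\nn$. Let $\nn'=(x,u,v,v)$. The paths with no mark in $(u,\tau]$ visible from $v$ contribute $P_{\nn'}$. Let $P^A$ and $P^B$ be the restrictions of $P_{\nn'}$ to $\{e_y\le R\}$ and $\{e_y>R\}$, and let $P^C=P_\nn-P_{\nn'}$. Let $M^A,M^B,M^C$ be the contributions of the three branches to $M_\nn$.

By (\ref{gap}), $P^A$ charges only unstopped outcomes. Apply theorem \ref{density} a) at time $u$ and, on $\{\tau<v\}$, at time $\tau$. Subtracting, we see that on $\{e_y\le R\}$ the measure $P^A$ has density
$$p(u,x;v,y)-\int_{s_1<v}p(s_1,y_1^+;v,y)\,P_{\nn'}(d\omega_1).$$
The density of $M^A$ is the same expression with $M_{\nn'}$ in place of $P_{\nn'}$. The bound (\ref{back}) also holds for the mean $p$. Hence by (\ref{gauss}),
$$\|M^A-P^A\|_{x,L_\nn}\le\frac\beta{20Z}\int_{e_y\le R}e^{e_y}\varphi\,dy\le\frac\beta{80}.$$

Next, condition successively on the past at the cut points of \Chain. This writes $P_{\nn'}$ as a composition of at most five kernels, with the alarm test applied at each cut point. Each kernel is the measure $P_{\nn''}$ of an admissible node $\nn''$ under some solution. The mean measure of \Chain\ is the same composition of the kernels $M_{\nn''}$. By the triangle inequality our norms are submultiplicative under composition. Replacing one factor at a time, we see that the two compositions differ by at most $5Z^4\beta$ in the norm $\|\cdot\|_{x,\sqrt{t/2}}$. Restricting to $\{e_y>R\}$ gives
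$$\|M^B-P^B\|_{x,L_\nn}\le5Z^4e^{-(\sqrt2-1)R}\beta\le\frac\beta4 .$$

Finally, the paths counted by $P^C$ have a first mark $(s,z)$ visible from $v$. It satisfies $s\le\tau$ and lies in the set
$$S=\{(s,z):\ u<s<v,\ \ v-s<2\zeta(z)^2\le w-s\}.$$
By the compensation formula, the triple $(s,z,y_1)$ with $y_1=Y_{s-}$ has on these paths the distribution
$$1_S(s,z)\,ds\,\nu(dz)\,P_{(x,u,s,v)}(\mbox{unstopped},\ dy_1).$$
If this mark is an alarm, the outcome is $(s,y_1,z)$. Otherwise the path continues according to $P_{(y_1+c(y_1,z),s,v,w)}$, which we decompose along \Chain\ as before.

In branch C, the factor $m\zeta^{\gamma-2}\Delta$ and the visibility test turn the law of $(s,z)$ into $1_S\,ds\,\nu(dz)$. So $M^C$ is given by the same formula as $P^C$, with $M$ in place of $P$ in each of at most six factors. The set $S$ has measure at most $2\ep$, and the jump multiplies the norm by at most $e$. Thus
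$$\|M^C-P^C\|_{x,L_\nn}\le2\ep\,e\cdot6Z^5\beta\le\frac3{10}\beta .$$
Adding the three bounds gives $\beta\le(\frac1{80}+\frac14+\frac3{10})\beta$. Hence $\beta=0$.
\end{proof}

\noindent{\bf Remarks.}

i) The node $\nn_0=(0,0,1,\infty)$ is admissible, and $P_{\nn_0}$ is the full law of the outcome on $(0,1]$. Call \Sample$(\nn_0)$ and accept its output with probability $V/Z$. Each trial succeeds with probability exactly $1/Z$, and the first accepted outcome has law $P_{\nn_0}$. By (\ref{sum}), the total cost has an exponential moment bounded in terms of $d$ and $\gamma$.

ii) The outcome is unstopped with probability at least $1/2$. Indeed a mark visible from $1$ occurs with probability at most $2\ep$. By (\ref{true}) and (\ref{gap}), the stopped outcomes have $P_{(0,0,1,1)}$-measure at most $Ze^{-R}\le1/20$.

\section{Exact simulation}

We return to equation (\ref{sde}), with $K$ and $\ep$ as in section 4. Fix a tolerance $\eta\in(0,\infty]$ for the approximation of the path. If only $X_T$ is wanted, take $\eta=\infty$. Put
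$$h(x)=\min\Big\{\big(\ep\Lambda(x)^{-4}\big)^{2/\gamma},\ \frac{\eta^2}{K^2\Lambda(x)}\Big\},$$
and let $\Pi$ be the projection onto the ball $\{|y|\le K\}$. The algorithm starts from $(t,x)=(0,x_0)$ and repeats the following step until $t=T$.
\begin{enumerate}
\item[1)] Set $h=h(x)\wedge(T-t)$. Compute the Cholesky factorization $AA^\top=a(x)$, and put $\chi(y)=x+\sqrt h\,A\,\Pi(y)$.
\item[2)] Form the normalized equation with coefficients
$$\tilde a(y)=A^{-1}a(\chi(y))A^{-\top},\qquad\tilde b(y)=\sqrt h\,A^{-1}b(\chi(y)),$$
$$\tilde c(y,z)=h^{-1/2}A^{-1}c(\chi(y),z)1_{\{\zeta(z)<1\}},\qquad\tilde\zeta=h^{-1/2}\Lambda(x)^{3/2}\zeta,\qquad\tilde\nu=h1_{\cE_x}\nu .$$
\item[3)] For this equation draw $(s,y,z)$ from $P_{\nn_0}$, as in remark i) of section 4.
\item[4)] Replace $(t,x)$ by $\big(t+hs,\ \chi(y)+c(\chi(y),z)\big)$.
\end{enumerate}

\begin{Theorem}\label{main}
Under assumption A the algorithm stops a.s., and the following hold.

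a) The sequence of pairs which it visits has the law of $(T_j,X_{T_j})_{0\le j\le N}$, for stopping times $0=T_0<\dots<T_N=T$. In particular the last point has exactly the law of $X_T$.

b) A.s.\ $|X_t-X_{T_j}|\le\eta$ for all $j<N$ and all $t\in[T_j,T_{j+1})$.

c) With $C$ depending only on $d$ and $\gamma$, the expected cost is at most
$$C\Big(1+E\int_0^T\big[\Lambda(X_t)^{8/\gamma}+\eta^{-2}\Lambda(X_t)\big]dt\Big).$$
If $\Lambda$ is bounded, the cost has a finite exponential moment.
\end{Theorem}

\begin{proof}
1) {\it The coefficients satisfy (\ref{small}).} Write $\Lambda=\Lambda(x)$. We have $|A|,|A^{-1}|\le\Lambda^{1/2}$ and $\sqrt h\le h^{\gamma/2}\le\ep\Lambda^{-4}$. Since $K\ep\le1/2$,
\begin{equation}\label{ball}
|\chi(y)-x|\le K\sqrt{h\Lambda}\le\eta\wedge\Lambda^{-1}.
\end{equation}
So $\chi$ takes values in $B_x$. As $\Pi$ is 1-Lipschitz, the H\"older constant of $\tilde a$ is at most $\Lambda^2(h\Lambda)^{\gamma/2}\le\ep$. Since $\tilde a(0)=I$, we get $|\tilde a-I|\le\ep K^\gamma\le1/2$. Moreover
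$$|\tilde b|\le\sqrt h\,\Lambda^{3/2}\le\ep,\qquad|\tilde c|\le\tilde\zeta,\qquad\int\tilde\zeta^{2-\gamma}d\tilde\nu\le h^{\gamma/2}\Lambda^3m_x\le\ep .$$
The probability $\bar\nu$ of the normalized equation is $m_x^{-1}\zeta^{2-\gamma}1_{\cE_x}\nu$, from which we can draw.

2) {\it One step is exact.} Suppose that $T_j<T$ has been defined, and condition on the past at $T_j$, with $(T_j,X_{T_j})=(t,x)$. Put $Y_s=h^{-1/2}A^{-1}(X_{t+hs}-x)$ for $s\in[0,1]$. Keep only the marks in $\cE_x$, and rescale their times in the same way.

Let $\vartheta$ be the infimum of the times at which $|Y|>K$ or a mark with $\zeta=1$ occurs. Up to $\vartheta$ the process $Y$ solves the normalized equation, provided that we delete its jump at $\vartheta$ when this comes from a mark with $\zeta=1$. Prolong it to a solution $Y'$ on $[0,1]$.

A mark with $\zeta=1$ has $\tilde\zeta\ge h^{-1/2}\ge2K$, so it is always an alarm. Together with lemma \ref{first}, this shows that the time $\tau$ of $Y'$ satisfies $\tau\le\vartheta$. Alarms depend only on left limits and on marks, and the first alarm is attained. Hence $Y$ and $Y'$ have the same outcome $(\tau,y,z)$. By theorem \ref{sample}, its law is the one used in step 3).

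Set $T_{j+1}=T_j+h\tau$. Since $|y|\le K$, we have $X_{T_{j+1}-}=\chi(y)$ and $X_{T_{j+1}}=\chi(y)+c(\chi(y),z)$, as in step 4). By induction on $j$, this proves the equality in law in a). Lemma \ref{first} and (\ref{ball}) prove b), and show that $X$ stays in $B_x$ on $[T_j,T_{j+1})$.

3) {\it The number of steps.} Call a step {\it full} if its outcome is unstopped, and let $N'$ be the number of full steps. A full step which does not reach $T$ lasts $h(x)$. During it $\Lambda(X_t)\ge\Lambda(x)/2$, so $h(X_t)\le2^{8/\gamma}h(x)$. Therefore
$$N'\le1+2^{8/\gamma}\int_0^T\frac{dt}{h(X_t)} .$$
The right side is a.s.\ finite, because $\Lambda$ is bounded along the path.

By remark ii) of section 4, each step is full with conditional probability at least $1/2$. The conditional Borel--Cantelli lemma then gives $N<\infty$ a.s., and summing over the steps gives $E[N]\le2E[N']$. Each step has conditional expected cost at most $C$. So the total expected cost is at most $CE[N]$, which is the bound in c).

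If $\Lambda$ is bounded, then $N'$ is bounded and $N$ is dominated by a negative binomial variable. The last claim follows from (\ref{sum}).
\end{proof}

\noindent{\bf Remarks.}

i) Running the algorithm between consecutive prescribed times gives exact samples of the finite dimensional distributions of $X$.

ii) For bounded $\Lambda$ and fixed $T$, part b) gives a step function within $\eta$ of the true path at expected cost $O(\eta^{-2})$. The order is optimal among step functions, since a Brownian path already needs of the order of $\eta^{-2}$ steps. Unlike in Blanchet et al.\ (2017), the tolerance is fixed in advance, and we do not refine a path once it has been generated.

iii) Ellipticity cannot simply be dropped. Take $dX^1=dt$ and $dX^2=f(X^1)dt$, with $f$ smooth. An exact algorithm would compute $\int_0^Tf$ from finitely many values of $f$. When $f=0$, some fixed subinterval of $(0,T)$ receives no query with positive probability. Adding a small bump on that subinterval changes the integral, but on that event it does not change the output.

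iv) We have not tried to optimize the constants. With our choices $Z$ is at least exponential in $d$, and $\ep$ is very small. The theorem settles the finiteness of the expected cost and its order in $T$ and $\eta$. It makes no claim about practical speed.

\section{Examples}

In each model we suppose that a nonexplosive solution is given, and we take $\eta=\infty$.

\medskip
MODEL 1. Let there be no jumps, and let $D=\R^d$. Suppose that $a$, $a^{-1}$, $b$ and the local H\"older constant of $a$ have polynomial growth. Then assumption A holds with $\Lambda(x)=k(1+|x|)^p$, for suitable $p$ and large $k$. If $\sup_tE|X_t|^{8p/\gamma}<\infty$, the expected cost is $O(1+T)$. The columns of $\sigma$ need not commute, and the drift need not be a gradient or even continuous.

\medskip
MODEL 2. Consider the stochastic volatility model
$$dX^1_t=f(X_t)dt+e^{X^2_t}dW^1_t+e^{X^2_t}dJ_t,\qquad dX^2_t=-\theta X^2_tdt+dW^2_t .$$
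Here $f$ is bounded and measurable, and $W^1,W^2$ have correlation in $(-1,1)$. The process $J$ is a pure jump L\'evy process with Blumenthal--Getoor index below 2, for instance a Variance Gamma or a tempered stable process. Take $\zeta(z)=|z|\wedge1$, a small $\gamma$, and $\Lambda(x)=ke^{p|x_2|}$ with $p$ and then $k$ large. Since $X^2$ is Gaussian, the expected cost is finite.

\medskip
MODEL 3. Let $a$ be bounded, H\"older continuous and uniformly elliptic, and let $b$ be bounded. Suppose that from $x$ the process jumps by $y$ with intensity $k(x,y)|y|^{-d-\beta(x)}dy$. Here $k$ is bounded and measurable, and $\beta$ is measurable with values in $[\beta_1,\beta_2]\subset(0,2)$. This kernel is obtained by thinning a multiple of $(|y|^{-d-\beta_1}\vee|y|^{-d-\beta_2})dy$, with a uniform variable added to the mark. For $\gamma<2-\beta_2$ we can take $\Lambda$ constant, and $\bar\nu$ is sampled from a mixture of two power laws. The cost has exponential tails.

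\section{Conclusions}

Elliptic diffusions with jumps can be simulated exactly in any dimension, from finitely many values of their coefficients. The expected running time is finite under a moment condition on the local bounds, and the jumps may have infinite variation.

Thresholds enter in three places. The threshold on the marks leaves finitely many jumps to be generated and makes the others a small perturbation of the Gaussian kernel. The threshold on the increments singles out the region where the density estimator is nonnegative, and keeps the weights bounded outside it. The threshold on the distance to the boundary of a ball confines the path, so that local assumptions suffice.

The best dependence of the cost on the dimension, and the case of hypoelliptic equations, are not treated here.

\vspace{0.8cm}
{\small\centerline{\bf References}

\vspace{0.3cm}
{\sc Andersson}, P., {\sc Kohatsu-Higa}, A. (2017). Unbiased simulation of stochastic differential equations using parametrix expansions. {\it Bernoulli} 23, 2028--2057.

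{\sc Anulova}, S., {\sc Pragarauskas}, H. (1977). On strong Markov weak solutions of stochastic equations. {\it Litovsk. Mat. Sb.} 17.

{\sc Bally}, V., {\sc Kohatsu-Higa}, A. (2015). A probabilistic interpretation of the parametrix method. {\it Ann. Appl. Probab.} 25, 3095--3138.

{\sc Bass}, R.F., {\sc Perkins}, E. (2009). A new technique for proving uniqueness for martingale problems. {\it Ast\'erisque} 327, 47--53.

{\sc Beskos}, A., {\sc Papaspiliopoulos}, O., {\sc Roberts}, G.O. (2006). Retrospective exact simulation of diffusion sample paths with applications. {\it Bernoulli} 12, 1077--1098.

{\sc Beskos}, A., {\sc Papaspiliopoulos}, O., {\sc Roberts}, G.O. (2008). A factorisation of diffusion measure and finite sample path constructions. {\it Methodol. Comput. Appl. Probab.} 10, 85--104.

{\sc Beskos}, A., {\sc Roberts}, G.O. (2005). Exact simulation of diffusions. {\it Ann. Appl. Probab.} 15, 2422--2444.

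{\sc Blanchet}, J., {\sc Chen}, X., {\sc Dong}, J. (2017). $\ep$-Strong simulation for multidimensional stochastic differential equations via rough path analysis. {\it Ann. Appl. Probab.} 27, 275--336.

{\sc Blanchet}, J., {\sc Zhang}, F. (2020). Exact simulation for multivariate It\^o diffusions. {\it Adv. Appl. Probab.} 52, 1003--1034.

{\sc Bogdan}, K., {\sc Jakubowski}, T. (2007). Estimates of heat kernel of fractional Laplacian perturbed by gradient operators. {\it Comm. Math. Phys.} 271, 179--198.

{\sc Casella}, B., {\sc Roberts}, G.O. (2011). Exact simulation of jump-diffusion processes with Monte Carlo applications. {\it Methodol. Comput. Appl. Probab.} 13, 449--473.

{\sc Chen}, N., {\sc Huang}, Z. (2013). Localization and exact simulation of Brownian motion-driven stochastic differential equations. {\it Math. Oper. Res.} 38, 591--616.

{\sc Ermakov}, S.M., {\sc Nekrutkin}, V.V., {\sc Sipin}, A.S. (1989). {\it Random processes for classical equations of mathematical physics}. Kluwer.

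{\sc Ethier}, S.N., {\sc Kurtz}, T.G. (1986). {\it Markov processes: characterization and convergence}. Wiley.

{\sc Giesecke}, K., {\sc Smelov}, D. (2013). Exact sampling of jump diffusions. {\it Oper. Res.} 61, 894--907.

{\sc Jacob}, P.E., {\sc Thiery}, A.H. (2015). On nonnegative unbiased estimators. {\it Ann. Statist.} 43, 769--784.

{\sc Lepeltier}, J.-P., {\sc Marchal}, B. (1976). Probl\`eme des martingales et \'equations diff\'erentielles stochastiques associ\'ees \`a un op\'erateur int\'egro-diff\'erentiel. {\it Ann. Inst. H. Poincar\'e B} 12, 43--103.

{\sc Mancini}, C. (2009). Non-parametric threshold estimation for models with stochastic diffusion coefficient and jumps. {\it Scand. J. Statist.} 36, 270--296. Preprint arXiv:math/0607378 (2006).

{\sc Ogihara}, T., {\sc Uehara}, Y. (2023). Local asymptotic normality for ergodic jump-diffusion processes via transition density approximation. {\it Bernoulli} 29, 2342--2366.

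{\sc Pollock}, M., {\sc Johansen}, A.M., {\sc Roberts}, G.O. (2016). On the exact and $\ep$-strong simulation of (jump) diffusions. {\it Bernoulli} 22, 794--856.

{\sc Rhee}, C.-H., {\sc Glynn}, P.W. (2015). Unbiased estimation with square root convergence for SDE models. {\it Oper. Res.} 63, 1026--1043.
}

\end{document}
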